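# Doping Dependence of $d$-Wave Superconductivity up to the Antiferromagnetic Instability of the Weakly Coupled Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the transition temperature of the 2D Hubbard model as a function of the doping $x$ in the limit $U\to0$ with $U\ln^2x$ fixed, where spin and pair fluctuations must both be kept to all orders. The sum of all leading diagrams, vertex corrections included, reduces to equations in one variable. We prove that their series solution converges in the whole paramagnetic regime. The gap has $d_{x^2-y^2}$ symmetry, and $T_c$ rises monotonically with decreasing doping until antiferromagnetism sets in. There $T_c/t=(T_N/t)^{\gamma}$ to logarithmic accuracy, with $3<\gamma<4.2$, whereas two-patch scaling gives $\gamma=1$. The fluctuation exchange approximation overestimates $T_c$ by an exponentially large factor.

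---

Antiferromagnetic fluctuations can bind electrons into $d$-wave pairs, but they also announce a competing order. How high $T_c$ can rise before magnetism intervenes is therefore a basic question for an electronic theory of the cuprates. Grabowski, Schmalian, Langer, and Bennemann [1] studied it for the one-band Hubbard model in the fluctuation exchange approximation (FLEX) [2]. Their numerical solution at $U=4t$ gave a $d_{x^2-y^2}$ gap and a maximum of $T_c$ at 13% doping. FLEX omits vertex corrections without a small parameter to justify this, and later simulations show how delicate the balance between pairing and magnetism is [3]. A controlled limit in which both effects are strong is thus desirable.

For $U\to0$ at fixed doping, the Kohn–Luttinger mechanism [4] gives an asymptotically exact $T_c$ [5]. That theory excludes dopings $x\sim\exp(-{\rm const}\sqrt{t/U})$, where the spin fluctuations become strong and $T_c$ is far higher. This range has been treated by two-patch scaling [6] and by numerical renormalization groups [7]. Dzyaloshinskii and Yakovenko [8] introduced a parquet theory for it. Irkhin, Katanin, and Katsnelson [9] solved parquet equations with two logarithmic momenta numerically, and pointed out that two-patch scaling is not exact. These two works are the closest to ours. They found a magnetic exponent above the Hartree–Fock value [10], although self-consistent perturbation theory was reported to break down [11]. Binz, Baeriswyl, and Douçot [12] argued that the competing instabilities decouple asymptotically. To our knowledge, the asymptotic form of $T_c(x)$ in this range has not been determined.

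This Letter determines it. We use the model of Ref. [1], with dispersion $\xi_{\bf k}=-2t(\cos k_x+\cos k_y)-\mu$ and interaction $U\sum_i(n_{i\uparrow}-\frac12)(n_{i\downarrow}-\frac12)$. We let $U\to0^+$ at fixed
$$\ell=\kappa\ln\frac t{|\mu|},\qquad \theta=\kappa\ln\frac tT,\qquad\text{where }\ \kappa^2=\frac U{2\pi^2t}.\tag{1}$$
Since $x=|1-n|\simeq(|\mu|/\pi^2t)\ln(t/|\mu|)$, the coupling $g=\ell^2$ equals $(U/2\pi^2t)\ln^2x$ in this limit. Our results are as follows.

(i) There is a threshold $g_c$ with $2.045<g_c<2.072$. For $g<g_c$ no density wave occurs. For $g>g_c$ the first instability on cooling is antiferromagnetic, at [13]
$$\ln(t/T_N)\simeq c\sqrt{t/U},\qquad 6.35<c=\pi\sqrt{2g_c}<6.40 .\tag{2}$$
The Hartree–Fock value is $c=2\pi$.

(ii) For every $0<g<g_c$ the leading instability is a nondegenerate $d_{x^2-y^2}$ pairing state, with
$$T_c=t\,x^{\,1+r(g)+o(1)}.\tag{3}$$
The function $r(g)$ is fixed by the kernel (11) and bounded on both sides in Eq. (20).

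(iii) $T_c$ increases strictly as $x$ decreases. For $g\uparrow g_c$,
$$T_c/t=(T_N/t)^{\gamma+o(1)},\qquad 3<\gamma<4.2.\tag{4}$$

(iv) FLEX gives an exponent $r_F(g)<r(g)$ throughout its own range $0<g<2$.

We first reduce the diagram series to Eq. (9). This step is a leading-logarithm derivation of the usual kind: it proceeds order by order, and we do not bound the sum of the subleading terms. Everything we deduce from Eq. (9) is proved, with no further truncation.

To select the diagrams we use multiscale power counting [14], with $t=1$ and $\Lambda=\ln(1/T)$. Split each propagator into $O(\Lambda)$ shells $|i\omega-\xi|\approx2^{-j}$. Shell $j$ has supremum $O(2^j)$. Its integral is $O(2^{-j}\Lambda)$, because the density of states is logarithmic.

Take a skeleton vertex graph with $n$ loops, hence $n+1$ vertices, and assign a shell to each line. Choose a spanning tree that gives preference to lines of high energy. Bound the tree lines by their suprema and the other $n$ lines by their integrals. The result is
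$${\rm const}\times\Lambda^n\prod_j\prod_C2^{(4-N_C)/2}.$$
Here $C$ runs over the connected clusters of lines in shells up to $j$, and $N_C\ge4$ is the number of legs of $C$. In the sum over shells, a cluster with $N_C\ge6$ gives a convergent series, and each distinct four-leg cluster gives at most a factor $\Lambda$.

Clusters are nested or disjoint, so at most $n$ of them have four legs. Equality requires each to consist of two smaller four-leg parts joined by two lines. Thus only parquet graphs reach the relative order $(U\Lambda^2)^n$, and all others are smaller by $1/\Lambda\sim\sqrt U$.

Self-energy insertions are subleading as well [12]. After its value on the Fermi surface (FS) is subtracted, a two-leg graph of order $N$ is marginal, with $N$ loops and at most $N-1$ clusters. Its relative size is therefore $U^N\Lambda^{2N-1}=O(1/\Lambda)$. The subtraction vanishes at $\mu=0$ by particle-hole symmetry [14]. For $\mu\neq0$ it is $O(\mu/\Lambda)$ and does not change $\ell$.

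To evaluate the parquet graphs, divide the Brillouin zone into two patches around $X=(\pi,0)$ and $Y=X+{\bf Q}$, where ${\bf Q}=(\pi,\pi)$. Write the momentum relative to the patch center as $(a+b,a-b)$, with $|a|,|b|<\pi/2$. Then
$$\xi_{\bf k}=\mp4t\sin a\sin b-\mu .\tag{5}$$
We introduce logarithmic coordinates $p=(u,v)=-\kappa(\ln|a|,\ln|b|)$. We write $|p|=uv$, and $p\wedge p'$ for the componentwise minimum.

Consider a Cooper loop with total momentum $\bf q$, or a particle-hole loop with transfer ${\bf Q}+{\bf q}$. Its frequency sum has magnitude $1/2|\xi_{\bf k}|$ when $|a|\gg|q_a|$, $|b|\gg|q_b|$, and $|\xi_{\bf k}|\gg|\mu|,T$. If $|a|\lesssim|q_a|$, the $a$ integration is not logarithmic, and similarly for $b$. Since $d^2k=2\,da\,db$, the four quadrants of one patch give
$$U\int\frac{d^2k}{(2\pi)^2}\frac1{2|\xi_{\bf k}|}\to\frac12\int du\,dv.\tag{6}$$
The domain is the part of the triangle $u+v<\min(\ell,\theta)$ that lies in the rectangle spanned by the origin and the coordinates of $\bf q$.

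For ${\bf q}=0$ and $\theta>\ell$, the Cooper loop also collects the states with $T<|\xi_{\bf k}|<|\mu|$. These lie in two quadrants, on both sides of the FS. They add $\frac12(\theta-\ell)\,du$ per patch on the line $u+v=\ell$. The remaining loops have transfer near $0$ or total momentum near $\bf Q$. They carry no double logarithm, because $\int d\omega\,(i\omega-\xi)^{-2}=0$.

Now write a reducible graph as a ladder of irreducible rungs. A rung between loop momenta $\bf k$ and $\bf k'$ is either bare or a ladder in a crossed channel. The small momentum of that channel is the sum or difference of the two relative momenta. It has coordinates $p\wedge p'$, except on a set of relative measure $O(1/\Lambda)$, which is negligible by the power-counting bound.

The loops of the crossed ladder therefore fill the rectangle with corner $p\wedge p'$. This rectangle lies inside the triangle, so $\mu$ and $T$ drop out. Within it, the momenta and frequencies of all four legs of the rung are negligible. Rescaling $u$ and $v$ inversely shows that only its area matters.

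By induction on the order, every rung is thus a function $f(|p\wedge p'|)$, and an end rung is $f(|p|)$. Let $K_f$ be the integral operator with kernel $f(|p\wedge p'|)$ on a rectangle of area $s$. The ladders with at least two rungs sum to
$${\cal L}[f](s)=\sum_{n\ge0}\langle f,K_f^nf\rangle=\langle f,(1-K_f)^{-1}f\rangle .\tag{7}$$

If $\bf k$ and $\bf k'$ lie in the same patch, neither crossed channel has a double logarithm. The magnetic, charge, and singlet pairing rungs then keep their bare values $-U$, $U$, and $U$. If they lie in different patches, the rung is an umklapp process, and it changes the patch in the crossed channels too. The triplet rung vanishes, because ${\bf k}-{\bf k}'$ and ${\bf k}+{\bf k}'$ have the same logarithmic coordinates.

Denote the reducible umklapp vertices of the three channels by $-UA$, $-UB$, and $-UC$. The standard crossing relations [15] give the umklapp rungs
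$$\begin{aligned}I_m/U&=-1+\tfrac12(B-A)+C,\\ I_c/U&=1+\tfrac12(3A+B)-C,\\ I_p/U&=1+\tfrac12(3A-B).\end{aligned}\tag{8}$$
If $B=C$ through order $s^n$, then $I_c=I_p$ through that order, and hence $B=C$ through order $s^{n+1}$. So $B=C$, and we may put $I_m=-U(1-2h)$ and $I_c=I_p=U(1+2V)$.

The ladders are diagonal in the combinations that are even or odd between the patches. By Eq. (6) their rungs are $f_\pm=-(I^{XX}\pm I^{XY})/2U$. These equal $1-h$ and $h$ in the magnetic channel, and $-1-V$ and $V$ in the other two. The umklapp part of a ladder is $-U({\cal L}[f_+]-{\cal L}[f_-])$. We arrive at the closed system
$$\begin{aligned}A&={\cal L}[1-h]-{\cal L}[h],& h&=\tfrac14(3B-A),\\ B&={\cal L}[-1-V]-{\cal L}[V],\qquad& V&=\tfrac14(3A-B).\end{aligned}\tag{9}$$
Here $V$ is the $d$-wave attraction and $h$ is the reduction of the magnetic interaction.

Each iteration of Eq. (9) fixes one more Taylor coefficient. On the unit square, $|p|^n$ has mean $(n+1)^{-2}$, and $|p\wedge p'|^n$ has mean $4[(n+1)(n+2)]^{-2}$. This yields
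$$V(s)=-h(-s)=\tfrac12s+\tfrac34s^2+\tfrac{31}{72}s^3+\dots\tag{10}$$

An instability occurs when a ladder at ${\bf q}=0$ acquires the eigenvalue 1. A nonzero $\bf q$ only removes part of the measure. For $\theta\ge\ell$, rescaling to the unit triangle $u+v\le1$ gives the kernels
$$g\,f(g|p\wedge p'|).\tag{11}$$
The measure is $du\,dv$ for density waves. For pairing there is in addition the measure $r\,du$ on the line $u+v=1$, with $r=\theta/\ell-1$. For $\theta<\ell$ one replaces $g$ by $\theta^2$ and sets $r=0$.

The problem can be solved because $|p\wedge p'|\le\frac14$, although the triangle has area $\frac12$. When the magnetic ladder diverges, near $g=2$, the ladders inside the rungs are only halfway to their Stoner pole. It suffices to control Eq. (9) for $s<R=0.52$. We shall prove that the series (10) converges there, that $V$ is nondecreasing, and that
$$\begin{gathered}\max(0,\tfrac12s-s^2)\le h\le\tfrac12s,\\ \tfrac12s+\tfrac34s^2\le V\le V_F-0.02s^2,\qquad V_F=\frac{s(1+2s)}{2(1-s^2)}.\end{gathered}\tag{12}$$

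We begin with convergence. Unmarked integrals run over the rectangle. If $f$ is nonnegative and nondecreasing, then $f(|p\wedge p'|)\le f(|p'|)$. Provided $\int f<1$, this gives
$$\int f^2\le{\cal L}[f]\le\frac{\int f^2}{1-\int f}.\tag{13}$$

Iterate Eq. (9) starting from $h=V=s/2$. Suppose the Taylor coefficients of $h$ and $V$ are bounded in modulus by those of $M=s/2+E$, where $E=O(s^2)$ has nonnegative coefficients and $E(R)\le2$. Then those of $A$ and $B$ are bounded by those of $\bar A={\cal L}[1+M]+{\cal L}[M]$. Cutting each ladder at its constant rungs, as in the single-boson decomposition [16], gives
$$\bar A=2{\cal L}[M]+\frac{W^2}{1-P}-1,$$
where $W=1+\langle M,(1-K_M)^{-1}1\rangle$ and $P=\langle1,(1-K_M)^{-1}1\rangle$.

At $s=R$ we have $M\le0.26z+2z^2$, with $z=|p|/R$. Hence $\int M<0.15$, $\int M^2<0.121$, and $\langle1,K_M1\rangle<0.023$. The argument leading to Eq. (13) now gives
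$$W\le\frac1{0.85},\qquad P\le0.52+\frac{0.023}{0.85},\qquad{\cal L}[M]\le\frac{0.121}{0.85},$$
so that $\bar A(R)<2.35$. The next iterate thus satisfies the same hypothesis with $E=\bar A-s$. Since the coefficients stabilize, the series converges for $|s|\le R$, and the iterates converge to its sum for $s<R$.

To prove Eq. (12), we show that the iteration also preserves the conditions
$$0\le h\le s/2,\qquad s/2\le V\le1.4s,\qquad V\text{ nondecreasing}\tag{14}$$
on $[0,R]$. Assume them. Since $0\le1-h\le1$, we have $A\le s/(1-s)$. The Cauchy–Schwarz inequality $\langle f,1\rangle^2\le{\cal L}[f]\langle1,(1-K_f)1\rangle$ gives
$${\cal L}[1-h]\ge\frac{s(1-s/8)^2}{1-s+s^2/18}\ge s+\tfrac34s^2+\tfrac23s^3.$$
By Eq. (13), ${\cal L}[h]\le{\cal L}[s/2]\le s^3/34$. Therefore
$$s+\tfrac34s^2+0.6s^3\le A\le\frac s{1-s}.\tag{15}$$

For $B$, put $D=\int V$, so that $s^2/8\le D\le0.35s^2$ and $s+D<0.62$. The map $F\mapsto1+V-K_{1+V}F$ is a contraction in the supremum norm and preserves $0\le F\le1+V$. Let $F$ be its fixed point, and let $J=\int F$. Then ${\cal L}[-1-V]=J+\int VF$. From $J\le K_{1+V}F\le(1+V)J$ we obtain
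$$\begin{gathered}(1-J)(1+V)\le F\le1-J+V,\\ \frac{1-D}{1+s}\le1-J\le\frac1{1+s+D},\end{gathered}\tag{16}$$
where the second line follows by integrating the first. Together with Eq. (13), the first line shows that
$$0\le1-(1-J)(1-D)-B\le\Big[\frac1{1-D}-(1-J)\Big]\int V^2 .$$
The bracket is below $0.51$, and $\int V^2\le1.4sD$, so the right side is below $0.375D$. Moreover,
$$1-(1-J)(1-D)\ge\frac s{1+s}+\frac{(2+s)D}{(1+s)(1+s+D)}\ge\frac s{1+s}+1.02D.$$
Using also the lower bound on $1-J$, we find
$$\frac s{1+s}+0.08s^2\le B\le\frac{s+2D}{1+s}\le s.\tag{17}$$

Since $B\le s\le A$, the new functions obey $h\le s/2\le V$. Equations (15) and (17) also give $V\le V_F-0.02s^2\le1.4s$ and
$$h\ge\frac{s/2-s^2}{1-s^2}+0.06s^2 .$$
For $s\le\frac12$ this exceeds $s/2-s^2\ge0$. For $\frac12\le s\le R$, the first term is above $-0.028s$ and the second is at least $0.03s$. So $h\ge0$ there too.

It remains to check monotonicity. Take the rectangle $[0,s]\times[0,1]$ and differentiate each upper limit in Eq. (7). This gives
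$$\frac{d{\cal L}[f]}{ds}=\int_0^1F_f(s,v)^2\,dv,\qquad F_f=(1-K_f)^{-1}f.\tag{18}$$
We have $F_{1-h}\ge1-h\ge0.74$ and $0\le F_h\le(s/2)/(1-s^2/2)<0.31$. Hence $A'>0.45$. From Eq. (16) and $F_V\ge V$,
$$B'\le\frac1{(1+s)^2}+\frac{1.4s}{1+s}\le1.$$
Thus $4V'=3A'-B'>0$, and the conditions (14) are preserved.

Finally, $V\le V_F\le s/2+2s^2$ implies $D\le s^2/8+2s^3/9$. Equation (17) then gives $B\le s-\frac34s^2+1.2s^3$, and Eq. (15) gives $V\ge s/2+3s^2/4$. All these bounds pass to the limit of the iteration. This proves Eq. (12).

We can now locate the magnetic instability. For $k\ge1$,
$$|p\wedge p'|^k=k^2\int dq\,|q|^{k-1}\,{\bf 1}_{q\le p}\,{\bf 1}_{q\le p'}.$$
Integrating both arguments over the unit triangle, or over the line $u+v=1$, gives
$$\iint_{\rm tri}|p\wedge p'|^k=\frac{6\,(k!)^2}{(2k+4)!},\qquad\iint_{\rm line}|p\wedge p'|^k=\frac{2\,(k!)^2}{(2k+2)!}.\tag{19}$$

Let $\lambda_m(g)$ be the largest eigenvalue of the kernel (11) with $f=1-h$. It increases strictly with $g$, because in unscaled coordinates the kernel is fixed and positive while the triangle grows. A constant trial function and $h\le s/2$ give a lower bound. The Hilbert–Schmidt norm and $(1-h)^2\le1-s+\frac94s^2$ give an upper bound:
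$$\frac g2\Big(1-\frac g{60}\Big)\le\lambda_m\le\frac g2\Big(1-\frac g{30}+\frac{3g^2}{560}\Big)^{1/2}.$$
The right side is below 1 at $g=2.045$, and the left side exceeds 1 at $g=2.072$. This fixes $g_c$ and gives Eq. (2) [17]. We show below that the other density waves stay far from instability.

For pairing, the kernel (11) with $f=V$ is positive almost everywhere. By the Perron–Frobenius theorem, its largest eigenvalue is simple, exceeds the modulus of every other eigenvalue, and has a positive eigenfunction. This eigenfunction must be symmetric under $u\leftrightarrow v$, which represents the reflection $k_y\to-k_y$. The gap has opposite signs in the two patches, so it is odd under $k_x\leftrightarrow k_y$. This is $d_{x^2-y^2}$ symmetry.

The patch-even operator satisfies $-K_1-K_V\le-K_V$, so its eigenvalues are smaller. Gap functions whose average over the quadrants vanishes, including all triplets, have no leading-order interaction.

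The $d$-wave eigenvalue increases strictly and without bound with $r$. We define $r(g)$ as the value at which it reaches 1. Then $\theta_c=\ell[1+r(g)]$, which is Eq. (3). We claim that
$$\frac{1-\beta(g)}{\lambda_+(g)}\le r(g)\le\frac1{\lambda_-(g)},\tag{20}$$
where
$$\lambda_-=\frac{g^2}{2\pi^2}+\frac34\eta g^3,\qquad\lambda_+=\sum_{n\ge1}c_nN_ng^{n+1},\qquad\beta=\sum_{n\ge1}c_nN_n'g^{n+1}.$$
The $c_n$ are the Taylor coefficients of $V_F$, equal to $\frac12$ for odd $n$ and $1$ for even $n$. We set $N_1=\pi^{-2}$. The other $N_n$, and all $N'_n$, are the square roots of the line and triangle integrals (19), respectively, at $k=2n$. The remaining constant is
$$\eta=4\int_0^1\!du'\,(1-u')^2\sin\pi u'\int_0^{u'}\!du\,u^2\sin\pi u=\frac1{3\pi^2}-\frac5{\pi^4}+\frac{32}{\pi^6}=0.01572\ldots$$

On the line, $|p\wedge p'|=\min(u,u')[1-\max(u,u')]$. This is the Dirichlet Green function of $-d^2/du^2$, with largest eigenvalue $\pi^{-2}$ and eigenfunction $\sin\pi u$. Take this trial function on the line and zero in the interior. The lower bound on $V$ then gives $r\lambda_-\le1$.

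For the other inequality, replace $V$ by $V_F$. By the representation preceding Eq. (19), each monomial kernel has the form $SS^*$. It has the same norm as $S^*S$, which is additive in the measure. Its norm is therefore at most the sum of its norms on the line and on the triangle, and hence at most $rN_n+N_n'$. Thus $1\le r\lambda_++\beta$, which proves Eq. (20).

For example, $13.8<r(1)<16.1$. At small $g$ the interior of the triangle affects the line kernel only at order $g^4$. First-order perturbation theory with Eq. (10) then gives $1/r=\lambda_-+O(g^4)$. The first term of $\lambda_-$ is the Kohn–Luttinger limit.

At $g=2.072$, the first four terms of $\lambda_+$ are at most $0.2175$, $0.1585$, $0.0318$, and $0.0273$. Since $N_{n+1}<N_n/4$, the rest is below $0.0197$, so $\lambda_+<0.455$. Next, $N_1'=1680^{-1/2}$, and $N_n'\le N_n/\sqrt{44}$ for $n\ge2$, so $\beta<0.089$. Hence $r>2$ for all $g\le g_c$. Together with $\lambda_-(2.045)>0.3125$, this places $\gamma=1+r(g_c)$ between $3$ and $4.2$, as stated in Eq. (4).

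Because $0\le h\le V$, the number $\beta$ also bounds from above the eigenvalues for $f=h$, $V$, and $-1-V$ on the triangle. When the magnetic eigenvalue reaches 1, all competing ones, pairing included, are below $0.09$. This completes (i) and (ii), and makes the decoupling of Ref. [12] quantitative.

To obtain the monotonicity in (iii), write the pairing operator with kernel $V(g|p\wedge p'|)$ and measure $g\,du\,dv+gr\,du$. Since $V$ is nondecreasing, keeping the eigenvalue at 1 forces $g\,r(g)$ to be nonincreasing. Now $\theta_c=\ell+g\,r(g)/\ell$. For $\ell'>\ell$ it follows that
$$\theta_c(\ell')-\theta_c(\ell)\le(\ell'-\ell)\Big[1-\frac{\ell'}{\ell}\,r(\ell'^2)\Big]<0.$$

We finally compare with the approximate theories. The FLEX pairing interaction is
$$U+\frac32\frac{U^2\chi}{1-U\chi}-\frac12\frac{U^2\chi}{1+U\chi}.$$
Below its Stoner point $g=2$, the self-energy is subleading. Then $U\chi=s$ between the patches and $U\chi\to0$ within a patch, so the $d$-wave rung is exactly $V_F$. Equation (12) and the Perron–Frobenius theorem give $r_F<r$, which is (iv). At given doping, FLEX therefore overestimates $T_c$ by the factor $x^{-(r-r_F)+o(1)}$, which is exponentially large in $\sqrt{t/U}$.

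Two-patch scaling [6] amounts to replacing the edge average in Eq. (18) by its value at the corner $v=1$, and the triangle by a rectangle of equal area. The magnetic and pairing couplings then diverge together, which means $\gamma=1$. Kohn–Luttinger theory, extrapolated to $g_c$, gives $\gamma=1+2\pi^2/g_c^2>5.5$. Equation (4) excludes both.

In conclusion, we have determined the doping dependence of $T_c$ in the weakly coupled Hubbard model from the Kohn–Luttinger regime up to the antiferromagnetic instability, with all leading vertex corrections. The pairing has $d_{x^2-y^2}$ symmetry throughout. Spin fluctuations reduce $\ln(t/T_c)$ from order $t^2/U^2$ to order $\sqrt{t/U}$, but $T_c/t$ stays below $(T_N/t)^3$. A downturn of $T_c$ like that of Ref. [1] cannot begin before the magnetic threshold in this limit. Our analysis does not cover intermediate coupling, the state below $T_N$, or the critical window in which $g_c-g$ vanishes together with $U$.

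---

**References and notes**

[1] S. Grabowski, J. Schmalian, M. Langer, and K. H. Bennemann, *Theory for the Interdependence of High-$T_c$ Superconductivity and Dynamical Spin Fluctuations*, arXiv preprint (June 1995).

[2] N. E. Bickers and D. J. Scalapino, Ann. Phys. (N.Y.) **193**, 206 (1989); P. Monthoux and D. J. Scalapino, Phys. Rev. Lett. **72**, 1874 (1994).

[3] M. Qin *et al.*, Phys. Rev. X **10**, 031016 (2020); H. Xu *et al.*, Science **384**, eadh7691 (2024).

[4] W. Kohn and J. M. Luttinger, Phys. Rev. Lett. **15**, 524 (1965).

[5] S. Raghu, S. A. Kivelson, and D. J. Scalapino, Phys. Rev. B **81**, 224505 (2010); F. Šimkovic *et al.*, Phys. Rev. B **94**, 085106 (2016).

[6] H. J. Schulz, Europhys. Lett. **4**, 609 (1987); N. Furukawa, T. M. Rice, and M. Salmhofer, Phys. Rev. Lett. **81**, 3195 (1998).

[7] D. Zanchi and H. J. Schulz, Europhys. Lett. **44**, 235 (1998); C. J. Halboth and W. Metzner, Phys. Rev. B **61**, 7364 (2000).

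[8] I. E. Dzyaloshinskii, Sov. Phys. JETP **66**, 848 (1987); I. E. Dzyaloshinskii and V. M. Yakovenko, Sov. Phys. JETP **67**, 844 (1988). We follow the account of these papers in Ref. [9].

[9] V. Yu. Irkhin, A. A. Katanin, and M. I. Katsnelson, Phys. Rev. B **64**, 165107 (2001).

[10] J. E. Hirsch, Phys. Rev. B **31**, 4403 (1985); E. Langmann and J. Lenells, arXiv:2501.18141.

[11] T. Schauerte and P. G. J. van Dongen, arXiv:cond-mat/0202492.

[12] B. Binz, D. Baeriswyl, and B. Douçot, Eur. Phys. J. B **25**, 69 (2002).

[13] $T_N$ and $T_c$ denote the scales at which the respective ladders diverge, to logarithmic accuracy. In two dimensions $T_N$ marks a crossover, not long-range order.

[14] V. Rivasseau, J. Stat. Phys. **106**, 693 (2002); S. Afchain, J. Magnen, and V. Rivasseau, Ann. Henri Poincaré **6**, 399 (2005). The second paper proves that at half filling the full perturbation series converges for $|U|\ln^2(t/T)\le{\rm const}\times t$.

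[15] N. E. Bickers and S. R. White, Phys. Rev. B **43**, 8044 (1991); G. Rohringer, A. Valli, and A. Toschi, Phys. Rev. B **86**, 125114 (2012). Let $\Phi$ denote the reducible vertices in the crossed channels, with the singlet vertex normalized to the bare value $U$. Without the triplet part, the relations read $I_m=-U+\frac12(\Phi_m-\Phi_c)-\Phi_p$, $I_c=U-\frac12(3\Phi_m+\Phi_c)+\Phi_p$, and $I_p=U-\frac12(3\Phi_m-\Phi_c)$.

[16] F. Krien, A. Valli, and M. Capone, Phys. Rev. B **100**, 155149 (2019).

[17] Our bound $1.022<g_c/2<1.036$ agrees, to the digits given, with the numerical ratio $5.2/5.0$ that Ref. [9] quotes from Ref. [8]. At $\mu=0$, with $y=\theta^2/2$, our lowest correction turns the Stoner condition into $1-y+y^2/30=0$. The second-order gap equation of Ref. [11] has $1/6$ in place of $1/30$, which is the value obtained if the inner loop is cut off by energy alone. Our coefficient can be checked in real space. The correction to the irreducible staggered susceptibility is $\delta\chi=-U^2\sum_{\bf j}\int d\tau\,w_{\bf j}^2G_{\bf j}^2$, where $w_{\bf j}$ is the Fourier transform of $|G|^2$ and vanishes on odd sites. With $u,v=\kappa\ln|j_x\pm j_y|$, one has $Uw_{\bf j}\simeq(\theta-u-v)^2/2$, while $U\int d\tau\,G_{\bf j}^2$ has density $\frac12du\,dv$ on even sites. Hence $U\delta\chi=-\theta^6/240=-y^3/30$.
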